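\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tht}{\theta_\omega}
\newcommand{\Pt}{\mathrm{P}\theta_\omega}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\pf}{\noindent\underline{\emph{Proof:}}\quad}

\begin{document}

\begin{center}
{\LARGE Cramer's rule and the Nazarov-Sklyanin large $N$ limit\\[3mm]
for many-body systems with elliptic dependence on momenta}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Grekov and Zotov expressed the $N\to\infty$ limit of the Koroteev-Shakirov Hamiltonians, elliptic in momenta and trigonometric in coordinates, through a Schur complement acting on symmetric functions. We give a short and self-contained proof of this theorem. The relevant linear equation at finite $N$ is solved by a cofactor, because a determinant with two equal columns vanishes. Setting one coordinate to zero in the solution gives the limit. The same cofactor expansion proves their Cherednik factorization and their resolvent formula, although neither is needed for the limit any longer.
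\end{abstract}

{\small\tableofcontents}

\subsection*{\underline{List of main notations:}}

{\small
$q,t$ -- arbitrary nonzero complex numbers; $u$ -- the spectral parameter;

$\tht(z)=\sum_{n\in\mZ}c_nz^n$, where $c_n=(-1)^n\omega^{(n^2-n)/2}$;

$A^{[n]}=A(q^n,t^n)$ and $\Pt(uA)=\sum_{n\in\mZ}c_nu^nA^{[n]}$, for an operator $A=A(q,t)$;

$\ga_i$ -- the substitution $x_i\mapsto q^{-1}x_i$;

$\si_{ij}$ -- the exchange of $x_i$ and $x_j$, with $\si_{ii}=1$;

$\La_N\subset\La_N^{(1)}$ -- the polynomials in $x_1,\dots,x_N$ symmetric in all variables, and in $x_2,\dots,x_N$;

$\La=\mC[p_1,p_2,\dots]$ -- the ring of symmetric functions;

$\pi_N:\La\to\La_N$ -- the homomorphism $p_m\mapsto x_1^m+\dots+x_N^m$;

$\Delta=\prod_{i<j}(x_i-x_j)$; \ $e_k$ -- the elementary symmetric polynomials.
}

\section{Introduction and summary}

The double elliptic (Dell) model of Koroteev and Shakirov \cite{KS} is a many-body system depending elliptically on both coordinates and momenta. Its degeneration with trigonometric dependence on coordinates, the (ell, trig)-model, is governed by the operator
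\begin{equation}\label{D}
D_N(u)=D_N(u|x_1,\dots,x_N)=\sum_{n_1,\dots,n_N\in\mZ}\ \prod_{i}c_{n_i}u^{n_i}\
\prod_{i<j}\frac{t^{n_j}x_i-t^{n_i}x_j}{x_i-x_j}\ \prod_i\ga_i^{n_i}\,,\qquad D_0(u)=1\,.
\end{equation}
At $\omega=0$ it generates the Macdonald operators \cite{McD}. In that case Nazarov and Sklyanin \cite{NS} used the Cherednik operators \cite{Ch} to find the $N\to\infty$ limit of the ratio
\begin{equation}
I_N(u)=D_N(tu)\,D_N(u)^{-1}\,\big|_{\La_N}\,.
\end{equation}
Grekov and Zotov \cite{GZ} extended this to arbitrary $\omega$. Their main result (Theorem 6.1 of \cite{GZ}, together with Corollary 5.1 there) states that $I_N(u)$ has an inverse limit $I(u)$ depending on a variable $w$, which stands for $t^N$, and that
\begin{equation}\label{main}
\frac{\tht(u)}{\tht(uw)}\,I(u)=\tht(u)\Big[\tht(u)+\Pt(uY\beta)-\Pt(uY\alpha)\,\Pt(uX\alpha)^{-1}\,\Pt(uX\beta)\Big]^{-1}.
\end{equation}
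The operators $X,Y,\alpha,\beta$ are built from vertex operators and are recalled in Section \ref{s4}.

The only earlier proof known to us is the one in \cite{GZ}. It first factorizes $D_N(u)$ into Cherednik operators, then derives a resolvent formula for $I_N(u)$, and then takes the limits of the two operators entering that formula. On the way it uses a proposition from \cite{NS} and four identities for rational functions, which are checked through zeros, residues and asymptotics.

{\bf The purpose of the paper} is to prove (\ref{main}) without these steps. We use two observations. First, the covariant Cherednik operator $Z_1$ is a $q$-shift followed by an operator which multiplies $e_k(x_2,\dots,x_N)$ by $t^k$. In this basis the equation
\begin{equation}\label{key0}
\Pt(uZ_1)\,D_{N-1}(tu|x_2,\dots,x_N)f=D_N(u)f\,,\qquad f\in\La_N\,,
\end{equation}
is the cofactor expansion of a determinant. Second, (\ref{main}) is just (\ref{key0}) solved and evaluated at $x_1=0$.

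Several ingredients are not new. The identity (\ref{key0}) appears in Section 2.3 of \cite{GZ}; only its proof and its use here are different. The auxiliary space $\La[v]$, the operators on it and the block inversion come from \cite{NS,GZ}. The determinant form of $D_N(u)$ is due to Macdonald \cite{McD} for $\omega=0$ and to Grekov and Zotov \cite{GZ0} in general, and Lemma \ref{l1} below is a relative of the Vandermonde factorization of the Ruijsenaars-Schneider Lax matrix \cite{Has,GZ0}. Determinants with mutually commuting rows go back to Cartier and Foata \cite{CF}; see \cite{GGRW,CFR} for Cramer's rule and Schur complements in this setting, and \cite{GR} for a recent application to elliptic systems. For $\omega=0$, the cofactor in (\ref{key0}) plays the role of the Baker-Akhiezer function of \cite{NS2}, and the constant term of the resolvent is studied in \cite{Mi}, starting from the Nazarov-Sklyanin theorem. No result of these papers is assumed below.

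\paragraph{Series and inverses.} Scalars are extended to $\mC((u))[[\omega]]$, or to $\mC[w^{\pm1}]((u))[[\omega]]$ when $w$ is present. Every series of operators that we invert preserves the degree, so it is a finite matrix on each homogeneous component. At $\omega=0$ this matrix is $1+O(u)$, hence it is invertible. The entries of the operators $A^{[n]}$ are Laurent polynomials in $q^n,t^n$, so the theta series also converge for $|\omega|<1$, $u\ne0$. All formulas and proofs may equally be read over the field of meromorphic functions on this domain.

\subsection*{\underline{Outline of the paper and summary of results}}

In \textbf{Section \ref{s2}} we prove (\ref{key0}) and deduce the Cherednik factorization (Theorem 2.1 of \cite{GZ}).

In \textbf{Section \ref{s3}} one more column of the same matrix gives the resolvent formula (Theorem 3.1 of \cite{GZ}).

In \textbf{Section \ref{s4}} we prove the main theorem (\ref{main}). This uses only Lemma \ref{l1} and (\ref{key0}) from the preceding Sections.

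\section{Cherednik construction from a cofactor expansion}\label{s2}

\subsection{Main statement}

For $i\neq j$ put
\begin{equation}
A_{ij}=\frac{x_i-tx_j}{x_i-x_j}\,,\qquad B_{ij}=\frac{(t-1)x_j}{x_i-x_j}\,,\qquad R_{ij}=A_{ij}+B_{ij}\si_{ij}\,.
\end{equation}
The operator $R_{ij}$ commutes with multiplication by polynomials symmetric in $x_i,x_j$, and
\begin{equation}\label{R}
R_{ij}(1)=1\,,\qquad R_{ij}(x_j)=tx_j\,.
\end{equation}
Since $1,x_j$ is a basis over such polynomials, $R_{ij}$ acts on $\mC[x_1,\dots,x_N]$ and has the inverse $R_{ij}(t^{-1})$. The Cherednik operators and their covariant versions are\footnote{Some displays in \cite{GZ} have $x_i$ in place of $x_j$ in the numerator of $B_{ij}$. We follow the definition through $A_{ij},B_{ij}$ given there, which agrees with \cite{NS}.}
\begin{gather}
C_i=t^{i-1}R_{i,i+1}\cdots R_{iN}\,\ga_i\,R_{1i}^{-1}\cdots R_{i-1,i}^{-1}\,,\qquad Z_i=\si_{1i}\,W_1\ga_1\,\si_{1i}\,,\\
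\label{W1}
W_1=\prod_{j>1}A_{1j}+\sum_{i>1}B_{1i}\prod_{j\neq1,i}A_{ij}\ \si_{1i}
=\sum_{i=1}^N\frac{\prod_{j>1}(x_i-tx_j)}{\prod_{j\neq i}(x_i-x_j)}\ \si_{1i}\,.
\end{gather}
The two sums in (\ref{W1}) agree term by term.

\begin{theorem}\label{t1}
For every $f\in\La_N$
\begin{gather}
\label{key}
\Pt(uZ_1)\,D_{N-1}(tu|x_2,\dots,x_N)f=D_N(u)f\,,\\
\label{cher}
\Pt(uC_1)\cdots\Pt(uC_N)f=D_N(u)f\,.
\end{gather}
\end{theorem}

The proof takes two lemmas, one about $W_1$ and one about $D_N(u)$.

\subsection{Diagonal form of \texorpdfstring{$W_1$}{W1}}

For $k\geq0$ and $g\in\La_N^{(1)}$ set
\begin{equation}\label{ell}
\eps_k=(-1)^ke_k(x_2,\dots,x_N)\,,\qquad
\ell_k(g)=\sum_{i=1}^N\frac{x_i^{N-1-k}\,\si_{1i}(g)}{\prod_{j\neq i}(x_i-x_j)}\,.
\end{equation}
The function $\ell_k(g)$ is symmetric in $x_1,\dots,x_N$. If $k<N$, then $\Delta\,\ell_k(g)$ is an antisymmetric polynomial, so $\ell_k(g)\in\La_N$.

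\begin{lemma}\label{l1}
For $g\in\La_N^{(1)}$
\begin{equation}\label{diag}
W_1\,g=\sum_{k=0}^{N-1}t^k\,\eps_k\,\ell_k(g)=R_{12}\cdots R_{1N}\,g\,.
\end{equation}
The operator $W_1$ preserves $\La_N^{(1)}$, is $\La_N$-linear, and $W_1\eps_k=t^k\eps_k$ for all $k\ge0$.
\end{lemma}

\pf The first equality is the expansion $\prod_{j>1}(x_i-tx_j)=\sum_k t^k\eps_kx_i^{N-1-k}$ inserted into (\ref{W1}). At $t=1$ we have $W_1=1$, so it gives $g=\sum_k\eps_k\ell_k(g)$.

The product $R_{12}\cdots R_{1N}$ is $\La_N$-linear. By (\ref{R}) it sends $\prod_{j>1}(1-zx_j)$ to $\prod_{j>1}(1-tzx_j)$, one factor at a time. Thus it multiplies $\eps_k$ by $t^k$. Applying it to $g=\sum_k\eps_k\ell_k(g)$ gives the second equality, and the remaining claims follow. $\blacksquare$

\subsection{Cofactors of the Macdonald determinant}

Consider the $N\times(N+1)$ matrix
\begin{equation}
M_{ik}=x_i^{N-1-k}\,\tht(ut^k\ga_i)\,,\qquad 1\le i\le N,\quad 0\le k\le N\,,
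\end{equation}
and its normalized minors $[k_1,\dots,k_N]=\Delta^{-1}\det\big(M_{ik_j}\big)_{i,j=1}^N$. Entries from different rows act on different variables and commute. Therefore these determinants are well defined, are alternating in the columns, and can be expanded along a column as usual.

Expand the theta functions and use the Vandermonde formula
$\det\big(x_i^{N-j}t^{n_i(j-1)}\big)=\prod_{i<j}(t^{n_j}x_i-t^{n_i}x_j)$. Comparison with (\ref{D}) gives
\begin{equation}\label{det}
D_N(u)=[0,1,\dots,N-1]\,.
\end{equation}
In particular, $D_N(u)$ commutes with permutations of the variables. It preserves $\La_N$, because the determinant takes symmetric polynomials to antisymmetric ones.

\begin{lemma}\label{l2}
Let $f\in\La_N$ and $g=D_{N-1}(tu|x_2,\dots,x_N)f\in\La_N^{(1)}$. Then for $0\le k\le N$
\begin{equation}\label{cof}
\ell_k\big(\tht(ut^k\ga_1)\,g\big)=[k,1,2,\dots,N-1]\,f\,.
\end{equation}
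\end{lemma}

\pf Expand the right hand side along its first column. Let $\Delta_i$ be the Vandermonde product of the variables other than $x_i$. By (\ref{det}), the minor complementary to $M_{ik}$ is $\Delta_i$ times $D_{N-1}(tu)$ in these variables. So it sends $f$ to $\Delta_i\,\si_{1i}(g)$. Since $M_{ik}$ commutes with $\Delta_i$, and $\Delta=(-1)^{i-1}\Delta_i\prod_{j\neq i}(x_i-x_j)$, we get
\[
[k,1,\dots,N-1]\,f=\sum_{i=1}^N\frac{x_i^{N-1-k}\,\tht(ut^k\ga_i)\,\si_{1i}(g)}{\prod_{j\neq i}(x_i-x_j)}\,.
\]
This is the left hand side, as $\ga_i\si_{1i}=\si_{1i}\ga_1$. $\blacksquare$

\subsection{Proof of Theorem \ref{t1}}

\pf Let $g$ be as in Lemma \ref{l2}. Apply Lemma \ref{l1}, with $t^n$ in place of $t$, to $\ga_1^ng$ and sum over $n$ with the weights $c_nu^n$:
\begin{equation}\label{cramer}
\Pt(uZ_1)\,g=\sum_{k=0}^{N-1}\eps_k\,\ell_k\big(\tht(ut^k\ga_1)\,g\big)=\sum_{k=0}^{N-1}\eps_k\,[k,1,\dots,N-1]\,f\,.
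\end{equation}
For $k\ge1$ the determinant has two equal columns and vanishes. The term $k=0$ is $D_N(u)f$. This proves (\ref{key}).

For (\ref{cher}) put $f_i=D_{N-i+1}(t^{i-1}u|x_i,\dots,x_N)f$, so that $f_{N+1}=f$ and $f_1=D_N(u)f$. It suffices to show that $\Pt(uC_i)f_{i+1}=f_i$. The polynomial $f_{i+1}$ is symmetric in $x_1,\dots,x_i$, so it is fixed by all the factors $R_{ji}(t^n)^{-1}$ with $j<i$. What remains of $\Pt(uC_i)$ is the operator $\Pt(u'C_1)$ of the variables $x_i,\dots,x_N$, with $u'=t^{i-1}u$. As $f_{i+1}$ is also symmetric in $x_{i+1},\dots,x_N$, Lemma \ref{l1} lets us replace $C_1$ by $Z_1$. Now apply (\ref{key}) in these variables, treating $x_1,\dots,x_{i-1}$ as constants. $\blacksquare$

\section{Nazarov-Sklyanin formula at finite \texorpdfstring{$N$}{N}}\label{s3}

The last column of $M$ has not been used yet. It accounts for the resolvent formula. Put $U_i=(t-1)\prod_{j\neq i}A_{ij}\,\ga_i$, and let the inverse of $\Pt(uZ_i)$ be taken on $\si_{1i}\La_N^{(1)}\supset\La_N$.

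\begin{theorem}\label{t2}
\begin{equation}
I_N(u)=1+\sum_{i=1}^N\Pt(uU_i)\,\Pt(uZ_i)^{-1}\,\Big|_{\La_N}\,.
\end{equation}
\end{theorem}

\pf Let $f,g$ be as in Lemma \ref{l2}. By (\ref{key}), the sum over $i$ sends $D_N(u)f$ to $\sum_i\si_{1i}\Pt(uU_1)g$. With $e_k=e_k(x_1,\dots,x_N)$, the numerator of $U_1$ is
\[
(t-1)\prod_{j>1}(x_1-tx_j)=-x_1^{-1}\prod_{j\geq1}(x_1-tx_j)=-\sum_{k=0}^N(-1)^k\,t^k\,e_k\,x_1^{N-1-k}\,.
\]
Hence, by Lemma \ref{l2},
\[
\sum_i\si_{1i}\Pt(uU_1)g=-\sum_{k=0}^N(-1)^ke_k\,[k,1,\dots,N-1]f=-D_N(u)f+e_N\,[1,\dots,N]f\,.
\]
Multiplying the $i$-th row by $x_i$ for each $i$ shows that $e_N\,[1,\dots,N]=D_N(tu)$. So the right hand side is $(I_N(u)-1)D_N(u)f$, and $D_N(u)$ is invertible. $\blacksquare$

\section{\texorpdfstring{$N\to\infty$}{Large N} limit}\label{s4}

\subsection{Operators on symmetric functions}

We recall the definitions from \cite{NS,GZ}. Let
\[
H(z)=\exp\sum_{m\geq1}\frac{p_m}{m}z^m\,,\qquad Q(z)=\sum_{m\ge0}Q_mz^m=\frac{H(z)}{H(tz)}\,,\qquad
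Q^*(z)=\exp\sum_{m\geq1}(1-q^m)z^m\frac{\partial}{\partial p_m}\,.
\]
On $\La[v]$, graded with $\deg v=1$, let $\xi$ and $\eta$ be the substitutions $v\mapsto q^{-1}v$ and $v\mapsto tv$. Let $v^\circ$ be the $\La$-linear map with $1\mapsto0$ and $v^m\mapsto v^{m-1}$ for $m>0$. Define
\begin{equation}
\ga=\xi\,Q^*(v)\,,\qquad W=\eta\,Q(v^\circ)\,,\qquad Z=W\ga\,.
\end{equation}
Explicitly, $\ga$ is an algebra homomorphism, $W$ is $\La$-linear, and
\begin{equation}\label{expl}
\ga(v)=q^{-1}v\,,\qquad \ga(p_m)=p_m+(q^{-m}-1)v^m\,,\qquad W\,\frac{1}{1-zv}=\frac{Q(z)}{1-tzv}\,.
\end{equation}
The first two formulas follow from Taylor's formula. The third holds because $v^\circ$ multiplies $(1-zv)^{-1}$ by $z$. The operators $\alpha,\beta,X,Y$ are the blocks with respect to $\La[v]=\La\oplus v\La[v]$:
\begin{equation}\label{blocks}
\ga=\begin{pmatrix}1&0\\ \beta&\alpha\end{pmatrix},\qquad
W=\begin{pmatrix}1&Y\\0&X\end{pmatrix},\qquad\text{so that}\qquad
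Z=\begin{pmatrix}1+Y\beta&Y\alpha\\X\beta&X\alpha\end{pmatrix}.
\end{equation}
Finally, let $V$ be the $\La$-linear map with $V(1)=w-1$ and $V(v^m)=-Q_m$ for $m>0$. In $V^{[n]}$ the variable $w$ is replaced by $w^n$. The series $I(u)$ of \cite{GZ} is
\begin{equation}\label{I}
I(u)=1+\Pt(uV\ga)\,\Pt(uZ)^{-1}\,\big|_{\La}\,.
\end{equation}
We extend $\pi_N$ to homomorphisms $\pi_N^{(1)}:\La[v]\to\La_N^{(1)}$ and $\tau_N:\La[w^{\pm1}]\to\La_N$ by $v\mapsto x_1$ and $w\mapsto t^N$.

\subsection{Inverse limit of \texorpdfstring{$\Pt(uZ_1)$}{the covariant operator}}

\begin{lemma}\label{l3}
$\pi_N^{(1)}\,\Pt(uZ)=\Pt(uZ_1)\,\pi_N^{(1)}$.
\end{lemma}

\pf It is enough to compare $\ga$ with $\ga_1$ and $W$ with $W_1$, for arbitrary $q,t$. The relation $\pi_N^{(1)}\ga=\ga_1\pi_N^{(1)}$ holds on the generators $v,p_m$ by (\ref{expl}). Next, define $E_k\in\La[v]$ by
\[
\sum_{k\geq0}E_kz^k=\frac{1}{H(z)\,(1-zv)}\,.
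\]
Each $E_k$ is monic of degree $k$ in $v$, so they form a basis over $\La$. By (\ref{expl}), $W$ replaces $z$ by $tz$ in this series, that is, $WE_k=t^kE_k$. The map $\pi_N^{(1)}$ sends the series to $\prod_{j>1}(1-zx_j)$, that is, $\pi_N^{(1)}E_k=\eps_k$. Now $\pi_N^{(1)}W=W_1\pi_N^{(1)}$ by Lemma \ref{l1}. $\blacksquare$

\subsection{Truncated space and the main theorem}

\begin{theorem}\label{t3}
Let
\[
S(u)=\tht(u)+\Pt(uY\beta)-\Pt(uY\alpha)\,\Pt(uX\alpha)^{-1}\,\Pt(uX\beta)\,.
\]
Then for every $N\geq1$
\begin{equation}\label{res}
I_N(u)\,\pi_N=\tht(ut^N)\,\pi_N\,S(u)^{-1}\,,\qquad I(u)=\tht(uw)\,S(u)^{-1}\,.
\end{equation}
Consequently $I_N(u)\pi_N=\tau_NI(u)$, formula {\rm(\ref{main})} holds, and its left hand side is independent of $w$.
\end{theorem}

\pf Fix $f\in\La$ and let $G\in\La[v]$ be the solution of $\Pt(uZ)G=f$. Write $G=G_0+G_+$ with $G_0=G|_{v=0}$. By (\ref{blocks}), the second row of this equation gives $G_+=-\Pt(uX\alpha)^{-1}\Pt(uX\beta)G_0$. The first row then reads $S(u)G_0=f$, so
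\begin{equation}\label{G0}
G_0=S(u)^{-1}f\,.
\end{equation}

Now take $N+1$ variables. By Lemma \ref{l3}, $\Pt(uZ_1)\,\pi_{N+1}^{(1)}G=\pi_{N+1}f$. This equation has a unique solution in $\La_{N+1}^{(1)}$, and (\ref{key}) provides it:
\begin{equation}\label{sol}
\pi_{N+1}^{(1)}G=D_N(tu|x_2,\dots,x_{N+1})\,D_{N+1}(u)^{-1}\,\pi_{N+1}f\,.
\end{equation}
Let $\rho$ be the substitution $x_1=0$, and regard $x_2,\dots,x_{N+1}$ as the variables of $\La_N$. In the sum (\ref{D}) for $D_{N+1}(u)$, each of the $N$ fractions containing $x_1$ becomes $t^{n_1}$ under $\rho$, and $\rho\ga_1=\rho$. Summing over $n_1$ gives $\rho\,D_{N+1}(u)=\tht(ut^N)D_N(u)\,\rho$. Hence applying $\rho$ to (\ref{sol}) yields
\[
\pi_NG_0=\tht(ut^N)^{-1}\,D_N(tu)\,D_N(u)^{-1}\,\pi_Nf\,.
\]
Together with (\ref{G0}) this is the first formula in (\ref{res}).

For the second, let $\ev$ be the substitution $v=0$. By (\ref{expl}), $V=w\,\ev-\ev\,W$ and $\ev\,\ga=\ev$. Therefore $\Pt(uV\ga)=\tht(uw)\,\ev-\ev\,\Pt(uZ)$, and (\ref{I}) gives
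\[
I(u)f=f+\tht(uw)\,G_0-f=\tht(uw)\,S(u)^{-1}f\,.\qquad\blacksquare
\]

\section{Discussion}

\paragraph{Where does the theta function enter?} Its coefficients matter only for the existence of the inverses. The proofs remain valid if $\tht(z)$ is replaced by any power series with constant term $1$. The choice $1-z$ gives a proof of the Nazarov-Sklyanin formula \cite{NS} that uses neither Macdonald polynomials nor the commutativity of the Cherednik operators.

\paragraph{Is commutativity needed?} It is not: Theorems \ref{t1}, \ref{t2} and \ref{t3} are unconditional. Since the maps $\pi_N$ have no common kernel, (\ref{res}) shows that the operators $S(u)$ commute for different $u$ whenever the operators $I_N(u)$ do for all $N$. The commutativity of the Dell Hamiltonians is a hypothesis in \cite{GZ}. Recent proofs of it in the formal setting are reported in the introduction of \cite{GR}. We neither use nor prove it here.

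\section{Appendix: the degree one case}

As an illustration, put $a=\tht(ut)$, $b=\tht(u/q)$ and $d=\tht(ut/q)$. By (\ref{expl}), on the span of $p_1$ and $v$,
\[
\Pt(uZ)=\begin{pmatrix}a+b-d&b-d\\ d-a&d\end{pmatrix},\qquad S(u)\,p_1=\frac{ab}{d}\,p_1\,.
\]
On the other hand, (\ref{det}) shows that $D_N(u)$ multiplies $x_1+\dots+x_N$ by $\tht(u/q)\prod_{k=1}^{N-1}\tht(ut^k)$. So $I_N(u)$ multiplies it by $\tht(ut^N)\,d/(ab)$, in agreement with (\ref{res}).

\end{document}
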